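\documentclass[reqno]{amsart}
\usepackage[left=3.1cm, right=3.1cm, bottom=4cm]{geometry}
\usepackage{amssymb,bm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\mc}{\mathcal}
\newcommand{\ov}{\overline}
\renewcommand{\d}{\text{\rm d}}
\newcommand{\x}{{\bm x}}
\newcommand{\z}{{\bm z}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Sharp Paley-Wiener embeddings: a short proof]{A short proof of the sharp embeddings between weighted Paley-Wiener spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the determinant formula of Carneiro, Gonz\'alez-Riquelme, Oliveira, Olivo, Ombrosi, Ramos and Sousa for the minimum of $\|z^kf\|/\|f\|$ in a de Branges space, and hence for the sharp embeddings between weighted Paley-Wiener spaces. Once $z^{2k}-\lambda^{2k}$ is written as a difference of squares, the Euler-Lagrange equation becomes a statement about $k$ reproducing kernels, and the rest is finite linear algebra. The argument needs no interpolation series and treats all $k$ at once. It also removes one hypothesis, shows that the extremizer is unique, and gives it in closed form.
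\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Prelude}
Carneiro, Gonz\'alez-Riquelme, Oliveira, Olivo, Ombrosi, Ramos and Sousa \cite{CGO} determined the norm of the embedding between two weighted Paley-Wiener spaces whose weights differ by a factor $x^{2k}$, with $k\in\N$. One instance \cite[Corollary 1]{CGO} is the inequality
$$\int_\R |f(x)|^2\,\d x\le\int_\R |f(x)|^2\,x^6\,\d x$$
for $f\in L^2(\R)$ of exponential type at most $\pi$, in which equality is attained by
$$f(x)=\frac{(x^2-1)\coth\big(\tfrac{\pi\sqrt3}{2}\big)\cos\pi x-\sqrt3\,x\sin\pi x}{x^6-1}.$$
The numerator combines a cosine and a sine with polynomial coefficients of degree less than $3$. We shall see that a single orthogonality relation forces the analogous shape in general. The sharp constant is then found by asking when a quotient of this shape can be entire.

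\subsection{Setup}\label{setup}
For an entire function $f$ write $f^*(z):=\ov{f(\ov z)}$. Let $E=A-iB$, with $A=A^*$ and $B=B^*$ entire, be a {\it Hermite-Biehler} function, meaning that $|E^*|<|E|$ in the upper half-plane $\C^+$. Put $\d\mu(x):=|E(x)|^{-2}\,\d x$. The de Branges space $\mc H(E)$ consists of the entire functions $f$ with
$$\|f\|^2:=\int_\R|f|^2\,\d\mu<\infty$$
for which $f/E$ and $f^*/E$ have bounded type and non-positive mean type.\footnote{That is, each of these two functions $g$ is a quotient of bounded analytic functions in $\C^+$ and satisfies $\limsup_{y\to\infty}y^{-1}\log|g(iy)|\le0$.} Fix $k\in\N$. Our standing hypotheses are:
\begin{itemize}
\item[(H1)] $E$ does not vanish on $\R$;
\item[(H2)] $A$ is even and $B$ is odd;
\item[(H3)] $A$ has at least $k+1$ zeros.
\end{itemize}

\smallskip

\noindent{\it Extremal Problem}: With $\mc X_k:=\{f\in\mc H(E)\,;\ z^kf\in\mc H(E)\}$, determine the number $\lambda_0\ge0$ given by
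\begin{equation}\label{EP}
\lambda_0^{2k}:=\inf_{0\ne f\in\mc X_k}\frac{\|z^kf\|^2}{\|f\|^2},
\end{equation}
and the {\it extremizers}, i.e. the functions at which the infimum is attained.

\smallskip

Throughout, $\xi_1<\xi_2<\ldots$ are the positive zeros of $A$, and
$$\ell:=\lfloor k/2\rfloor,\qquad \omega:=e^{\pi i/k},\qquad C:=B/A.$$

\subsection{Main results}

\subsubsection{Part I: Sharp constants}
The result to be reproved is \cite[Theorem 25]{CGO}. There it carries the further hypothesis $A\notin\mc H(E)$, which we do not need.

\begin{theorem}[Sharp constants]\label{Thm1}
Let $\mc V(\lambda)$ be the $\ell\times\ell$ matrix with entries
$$\mc V(\lambda)_{mj}=\sum_{r=0}^{k-1}\omega^{r(4\ell-2m-2j+3)}\,C(\omega^r\lambda)\qquad(1\le m,j\le\ell).$$
The function $\lambda\mapsto A(\lambda)\det\mc V(\lambda)$ extends continuously to $(0,\infty)$, and $\lambda_0$ is its smallest positive zero. For $k=1$ the empty determinant equals $1$, so that $\lambda_0=\xi_1$.
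\end{theorem}

\noindent{\sc Remark:} The matrix $\mc V(\lambda)$ is real for real $\lambda$, since each summand is an even function of $\omega^r$ and conjugation permutes the pairs $\pm\omega^r$. The bound $\lambda_0<\xi_{\ell+1}$ for $k\ge2$, also recorded in \cite{CGO}, is checked in \S\ref{test}.

\smallskip

For $\nu>-1$, let $\mc H_\nu$ be the space of entire functions of exponential type at most $1$ that belong to $L^2(\R,|x|^{2\nu+1}\d x)$. With $J_\nu$ the Bessel function of the first kind, set
$$A_\nu(z):=\Gamma(\nu+1)(\tfrac z2)^{-\nu}J_\nu(z),\qquad B_\nu(z):=\Gamma(\nu+1)(\tfrac z2)^{-\nu}J_{\nu+1}(z).$$
Theorem \ref{Thm1} then specializes to \cite[Theorem 6]{CGO}.

\begin{corollary}[Sharp embeddings]\label{Cor2}
Let $\beta>-1$ and $k\in\N$. Then
$$\min_{0\ne f\in\mc H_{\beta+k}}\frac{\int_\R|f(x)|^2\,|x|^{2\beta+2k+1}\,\d x}{\int_\R|f(x)|^2\,|x|^{2\beta+1}\,\d x}=\lambda_0^{2k},$$
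where $\lambda_0$ is the smallest positive zero of $A_\beta(\lambda)\det\mc V(\lambda)$, with $\mc V$ formed from $C=B_\beta/A_\beta$. For $k=1$ it is the first positive zero of $J_\beta$.
\end{corollary}

\subsubsection{Part II: Extremizers}
Call a pair of polynomials $(p,q)$ {\it admissible} if $p$ is odd, $q$ is even, and both have degree less than $k$.

\begin{theorem}[Uniqueness and closed form]\label{Thm3}
Up to a constant factor, there is exactly one non-zero admissible pair for which $pB+qA$ vanishes at $\lambda_0,\omega\lambda_0,\ldots,\omega^{k-1}\lambda_0$. The extremizers of \eqref{EP} are the non-zero multiples of
$$f(z)=\frac{p(z)B(z)+q(z)A(z)}{z^{2k}-\lambda_0^{2k}}.$$
\end{theorem}

For $k=1$ this gives $A(z)/(z^2-\xi_1^2)$. For $k\ge2$, \cite[Theorem 26]{CGO} describes the extremizers by infinite series and does not assert uniqueness in general. We recover that description in Section \ref{series}.

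\subsubsection{Earlier work and the present method}
The case $k=1$ is due to Carneiro, Chirre and Milinovich \cite[Theorem 14]{CCM}. The proof for general $k$ in \cite{CGO} expands $f$ over the zeros of $A$ and obtains a constrained problem for sequences, separately for even and odd $k$. It removes the constraints by inverting a Vandermonde matrix, applies Lagrange multipliers with the help of an a priori bound for $\lambda_0$, and finally sums the resulting series. Ramos \cite{Ramos} adapted this scheme to multiplication by $(z-a)^k$, with $a\in\R$. For $\beta+\frac12\in\{0,1,2,\ldots\}$, Corollary \ref{Cor2} is equivalent to a higher order Poincar\'e inequality, whose sharp constant Petrova \cite{Petrova} expressed by a $k\times k$ Bessel determinant; see the survey \cite{NS} for its history.

Our proof, in Section \ref{proof}, replaces the whole passage through sequences by Lemma \ref{key}. Several of its ingredients have precedents. The compactness argument and the idea of dividing an extremizer by $z$ are taken from \cite[Section 4]{CGO}; we use a pointwise inequality in place of H\"older's and observe that uniqueness follows. Identifying a function orthogonal to the multiples of a polynomial through the zeros of that polynomial is the principle behind Christoffel's formula \cite[Theorem 2.5]{Szego}. For $k=1$, the proof of Lemma \ref{key} leads to the kernel equation $K(\lambda,-\lambda)=0$ that appears in \cite{Ramos}. Averages over roots of unity are also used in \cite{CGO}, and our matrix $\mc M$ is in the spirit of Petrova's.

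\subsection{Application: higher dimensions}
For $\alpha>-1$ and $\delta>0$, let $\mc H_\alpha(d;\delta)$ be the space of entire functions on $\C^d$ that belong to $L^2(\R^d,|\x|^{2\alpha+2-d}\d\x)$ and have exponential type at most $\delta$. The type is measured with respect to the norm $|\z|_\circ:=\sup\{|\sum_n z_nt_n|\,;\ {\bm t}\in\R^d,\ |{\bm t}|\le1\}$. For $\alpha>\beta>-1$ put
$$\Lambda(\alpha,\beta;d;\delta):=\inf_{0\ne F\in\mc H_\alpha(d;\delta)}\frac{\int_{\R^d}|F(\x)|^2\,|\x|^{2\alpha+2-d}\,\d\x}{\int_{\R^d}|F(\x)|^2\,|\x|^{2\beta+2-d}\,\d\x}.$$

\begin{corollary}[Dimension shifts]\label{Cor4}
We have $\Lambda(\alpha,\beta;d;\delta)=\delta^{2\beta-2\alpha}\Lambda(\alpha,\beta;1;1)$. An extremizer exists, is unique up to a constant factor, and is radial.
\end{corollary}

This carries Corollary \ref{Cor2} to every dimension. Apart from uniqueness, it is \cite[Theorems 2 and 3]{CGO}, whose proof uses Krein's factorization and an auxiliary extremal problem. We only restrict to lines. The continuity and asymptotic results of \cite{CGO} are not revisited here.

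\section{Preliminaries}

\subsection{De Branges spaces}\label{dB}
The only theorem quoted in the proofs of Theorems \ref{Thm1} and \ref{Thm3} is the following \cite[Theorems 19 and 21]{Branges}: $\mc H(E)$ is a Hilbert space, and
\begin{equation}\label{kernel}
K(w,z)=\frac{B(z)A(\ov w)-A(z)B(\ov w)}{\pi(z-\ov w)}
\end{equation}
is its reproducing kernel. That is, $K(w,\cdot)\in\mc H(E)$ and $f(w)=\langle f,K(w,\cdot)\rangle$ for all $f\in\mc H(E)$ and $w\in\C$. We record three standard facts.

\smallskip

\noindent(a) {\it The zeros of $A$ are real and simple, and none is a zero of $B$.} At a zero $\xi$ of $A$ we have $|E(\xi)|=|E^*(\xi)|$, so $\xi$ is real, and $B(\xi)\ne0$ by (H1). Hence $K(\xi,z)=-B(\xi)A(z)/(\pi(z-\xi))$ is not identically zero, and $-A'(\xi)B(\xi)=\pi\|K(\xi,\cdot)\|^2>0$.

\smallskip

\noindent(b) {\it If $f\in\mc H(E)$, $R\ne0$ is rational, and $Rf$ is entire and lies in $L^2(\mu)$, then $Rf\in\mc H(E)$.} Indeed, $R$ and $R^*$ are quotients of bounded analytic functions in $\C^+$, and $\log|R(\pm iy)|=o(y)$. Since $\mu$ is locally finite by (H1), it follows that for every entire $f$ and every polynomial $P$ of degree $k$,
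\begin{equation}\label{domain}
f\in\mc X_k\iff Pf\in\mc H(E).
\end{equation}

\noindent(c) {\it The maps $f\mapsto f^*$ and $f(z)\mapsto f(-z)$ preserve $\mc H(E)$ and its norm.} This follows from the definition, since (H2) says that $E(-z)=E^*(z)$.

\subsection{A test function}\label{test}
By (a), (H2) and (H3), $A$ has at least $\ell+1$ positive zeros. Let $\varphi(z):=A(z)/\prod_{n\le\ell+1}(z^2-\xi_n^2)$. As $k<2\ell+2$, partial fractions give
$$\varphi=\sum_\xi b_\xi\,K(\xi,\cdot)\qquad\text{and}\qquad z^k\varphi=\sum_\xi \xi^k\,b_\xi\,K(\xi,\cdot),$$
where $\xi$ runs over $\pm\xi_1,\ldots,\pm\xi_{\ell+1}$ and every $b_\xi$ is non-zero. Thus $\mc X_k\ne\{0\}$. These kernels are mutually orthogonal by \eqref{kernel}, so we also get $\lambda_0<\xi_{\ell+1}$ when $k\ge2$. This bound is used only in Section \ref{series}.

\subsection{Weighted Paley-Wiener spaces}\label{PW}
For $\nu>-1$, the function $E_\nu:=A_\nu-iB_\nu$ is Hermite-Biehler and has no real zeros. Moreover, by Holt and Vaaler \cite[Section 5, Lemma 16]{HV}, $\mc H(E_\nu)=\mc H_\nu$ as sets, and on this space
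$$\|f\|^2=\kappa_\nu\int_\R|f(x)|^2\,|x|^{2\nu+1}\,\d x$$
with a constant $\kappa_\nu>0$. The function $E_\beta$ therefore satisfies (H1)--(H3), and for it $\mc X_k=\mc H_{\beta+k}$. Hence Corollary \ref{Cor2} is the case $E=E_\beta$ of Theorem \ref{Thm1}, the minimum being attained by Theorem \ref{Thm3}.

\section{Sharp constants: proof of Theorems \ref{Thm1} and \ref{Thm3}}\label{proof}

For $\lambda>0$ consider the Hermitian form
$$\Phi_\lambda(f,h):=\int_\R(x^{2k}-\lambda^{2k})\,f(x)\,\ov{h(x)}\,\d\mu(x)\qquad(f,h\in\mc X_k).$$

\subsection{Step 1: existence and uniqueness}

\begin{lemma}\label{exist}
We have $\lambda_0>0$. The extremizers, together with $0$, form the space
$$\mc E:=\{f\in\mc X_k\,;\ \Phi_{\lambda_0}(f,h)=0\ \text{ for all }h\in\mc X_k\},$$
and this space is spanned by one even function $f_0=f_0^*$ with $f_0(0)=1$.
\end{lemma}

\begin{proof}
Choose $f_n\in\mc X_k$ with $\|f_n\|=1$ and $\|z^kf_n\|\to\lambda_0^k$, converging weakly to some $f\in\mc H(E)$. By the reproducing property, $f_n\to f$ pointwise, and boundedly on bounded sets. The tails $\int_{|x|>R}|f_n|^2\,\d\mu\le R^{-2k}\|z^kf_n\|^2$ are uniformly small, so $\|f\|=1$. Fatou's lemma gives $\int x^{2k}|f|^2\,\d\mu\le\lambda_0^{2k}$. Hence $f\in\mc X_k$ by (b), $f$ is an extremizer, and $\lambda_0>0$.

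The form $\Phi_{\lambda_0}$ is non-negative, so by Cauchy-Schwarz $\Phi_{\lambda_0}(f,f)=0$ if and only if $f\in\mc E$. If a non-zero $f\in\mc E$ vanished at the origin, then $h:=f/z\in\mc X_k$ would satisfy
$$0<\int_\R(x^{2k}-\lambda_0^{2k})(x^2-\lambda_0^2)\,|h|^2\,\d\mu=\Phi_{\lambda_0}(f,f)-\lambda_0^2\,\Phi_{\lambda_0}(h,h)\le0,$$
which is absurd. Thus $\mc E$ has exactly one element $f_0$ with $f_0(0)=1$, and it spans $\mc E$. By (c), $f_0(-z)$ and $f_0^*(z)$ are also such elements, so both equal $f_0(z)$.
\end{proof}

\subsection{Step 2: solving the Euler-Lagrange equation}

\begin{lemma}\label{key}
For $\lambda>0$ and $f$ entire, the following are equivalent:
\begin{itemize}
\item[(i)] $f\in\mc X_k$ and $\Phi_\lambda(f,h)=0$ for all $h\in\mc X_k$;
\item[(ii)] $(z^{2k}-\lambda^{2k})f=pB+qA$ for some polynomials $p,q$ of degree less than $k$.
\end{itemize}
\end{lemma}

\begin{proof}
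Put $P_\pm(z):=z^k\pm\lambda^k$, so that
$$\Phi_\lambda(f,h)=\langle P_-f,\,P_+h\rangle.$$
Let $Z$ be the set of the $k$ simple zeros of $P_+$, and let $\mc N$ be the span of the kernels $K(w,\cdot)$ with $w\in Z$. By \eqref{domain}, $P_+\mc X_k$ is the set of functions in $\mc H(E)$ that vanish on $Z$, which is $\mc N^\perp$. Using \eqref{domain} once more, we see that (i) says precisely that $P_-f\in\mc N$.

If $P_-f\in\mc N$, we multiply by $P_+$ to clear the denominators in \eqref{kernel} (note that $\ov Z=Z$) and obtain (ii). Conversely, (ii) and partial fractions give
$$P_-(z)f(z)=\sum_{w\in Z}\frac{p(w)B(z)+q(w)A(z)}{P_+'(w)\,(z-w)}.$$
For $w\in Z$ we have $p(w)B(w)+q(w)A(w)=0$, so by (a) the vector $(p(w),q(w))$ is a multiple of $(A(w),-B(w))$. Each summand is therefore a multiple of $K(\ov w,z)$, and $P_-f\in\mc N$.
\end{proof}

\subsection{Step 3: the determinant}
Given $\lambda>0$, write an admissible pair as
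$$q(\lambda z)=\sum_{s=0}^{k-\ell-1}q_s\,z^{2s},\qquad p(\lambda z)=\sum_{j=1}^{\ell}p_j\,z^{2\ell-2j+1}.$$
The even function $pB+qA$ is divisible by $z^{2k}-\lambda^{2k}$ if and only if
\begin{equation}\label{system}
\sum_{s=0}^{k-\ell-1}q_s\,\omega^{2rs}A(\omega^r\lambda)+\sum_{j=1}^{\ell}p_j\,\omega^{r(2\ell-2j+1)}B(\omega^r\lambda)=0\qquad(0\le r\le k-1).
\end{equation}
Let $\mc M(\lambda)$ be the $k\times k$ matrix of this linear system; it is continuous in $\lambda$.

Suppose that $A(\lambda)\ne0$. Divide row $r$ by $A(\omega^r\lambda)$, and multiply on the left by the invertible Fourier matrix $\mc F:=(\omega^{-2tr})_{0\le t,r\le k-1}$. In row $t$, the coefficient of $q_s$ becomes $\sum_r\omega^{2r(s-t)}=k\,\delta_{st}$. In row $t=k-\ell+m-1$, with $1\le m\le\ell$, we have $\omega^{-2tr}=\omega^{r(2\ell-2m+2)}$, so the coefficient of $p_j$ becomes $\mc V(\lambda)_{mj}$. The resulting matrix is thus
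$$\begin{pmatrix}k\,I_{k-\ell}&*\\0&\mc V(\lambda)\end{pmatrix},$$
and
\begin{equation}\label{det}
\det\mc F\,\det\mc M(\lambda)=k^{k-\ell}\bigg(\prod_{r=1}^{k-1}A(\omega^r\lambda)\bigg)\,A(\lambda)\det\mc V(\lambda).
\end{equation}
The product in parentheses has no positive zeros, because the zeros of $A$ are real. Hence $A\det\mc V$ extends continuously to $(0,\infty)$, where it has the same zeros as $\det\mc M$.

\subsection{Conclusion}
By Lemmas \ref{exist} and \ref{key} we have $(z^{2k}-\lambda_0^{2k})f_0=pB+qA$, and by taking even parts we may assume that $(p,q)$ is admissible. This is a non-zero solution of \eqref{system}, so $\det\mc M(\lambda_0)=0$.

Conversely, let $\lambda>0$ be a zero of $\det\mc M$, and let $(p,q)$ be a non-zero solution of \eqref{system}. Then $f:=(pB+qA)/(z^{2k}-\lambda^{2k})$ is entire. It is not identically zero, for otherwise $p$ would vanish at every zero of $A$, and (H3) would force $p=q=0$. Lemma \ref{key} gives $f\in\mc X_k$ and $\Phi_\lambda(f,f)=0$, whence $\lambda\ge\lambda_0$. This proves Theorem \ref{Thm1}.

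For $\lambda=\lambda_0$, the last paragraph shows that $(p,q)\mapsto f$ is an injective linear map from the solutions of \eqref{system} into the line $\mc E$. This proves Theorem \ref{Thm3}. \qed

\section{The series form of the extremizer}\label{series}

This section is not needed for the results above. Its purpose is to show that they contain the classification in \cite[Theorem 26]{CGO}. Let $k\ge2$ and assume, as is done there, that $A\notin\mc H(E)$. The kernels $K(\xi,\cdot)$ with $A(\xi)=0$ then form an orthogonal basis \cite[Theorem 22]{Branges}, so every even $f\in\mc H(E)$ satisfies
\begin{equation}\label{interp}
f(z)=\sum_{n\ge1}\frac{2f(\xi_n)}{A'(\xi_n)}\,\frac{\xi_n\,A(z)}{z^2-\xi_n^2}.
\end{equation}
Put $c_n:=-A'(\xi_n)/B(\xi_n)$ and $\mc T:=(\xi_m^{2\ell-2j+1})_{1\le m,j\le\ell}$. The odd polynomials $L_i(z):=\sum_m(\mc T^{-1})_{mi}\,z^{2\ell-2m+1}$ satisfy $L_i(\xi_n)=\delta_{in}$ for $i,n\le\ell$. For a row vector $a\in\C^\ell$ and $1\le i,j\le\ell$, define
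$$p_\lambda:=\sum_{n=1}^\ell c_na_n(\xi_n^{2k}-\lambda^{2k})L_n,\qquad
\mc W(\lambda)_{ij}:=c_i(\xi_i^{2k}-\lambda^{2k})\sum_{m=1}^\ell\frac{(\mc T^{-1})_{mi}\,\mc V(\lambda)_{mj}}{2k\,\lambda^{2k-4\ell+2m+2j-3}}.$$

\begin{proposition}
The matrix $\mc W$ extends continuously to $(0,\xi_{\ell+1})$, and the solutions of $a\mc W(\lambda_0)=0$ are the multiples of one non-zero real vector. For a non-zero solution, set $a_n:=p_{\lambda_0}(\xi_n)/\big(c_n(\xi_n^{2k}-\lambda_0^{2k})\big)$ for $n>\ell$. Then $\sum_{n\ge1}a_n\,\xi_nA(z)/(z^2-\xi_n^2)$ spans $\mc E$.
\end{proposition}

\begin{proof}
With $z_r:=\omega^r\lambda$ and $y_r:=p_\lambda(z_r)\,C(z_r)$, the definitions give
\begin{equation}\label{aW}
2k\,\lambda^{2k}\,\big(a\mc W(\lambda)\big)_j=\sum_{r=0}^{k-1}y_r\,z_r^{2(\ell-j+1)}.
\end{equation}
On $(0,\xi_{\ell+1})$ only $y_0$ can be singular, and only at $\lambda=\xi_i$ with $i\le\ell$. Since $p_\lambda(\xi_i)=c_ia_i(\xi_i^{2k}-\lambda^{2k})$, this singularity is removable, and the limiting value satisfies
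\begin{equation}\label{limit}
A'(\xi_i)\,y_0=B(\xi_i)\big(p_{\xi_i}'(\xi_i)-2k\,\xi_i^{2k-1}c_ia_i\big).
\end{equation}
So $\mc W$ is continuous. Up to a constant and a power of $\lambda$, its determinant is $\prod_{i\le\ell}(\xi_i^{2k}-\lambda^{2k})\det\mc V(\lambda)$, which is $A\det\mc V$ times a function continuous on $(0,\xi_{\ell+1})$. Hence $\det\mc W(\lambda_0)=0$ by Theorem \ref{Thm1} and \S\ref{test}.

Now let $\lambda=\lambda_0$ and $a\mc W(\lambda_0)=0$. Let $q$ be the even polynomial of degree at most $2k-2$ with $q(z_r)=-y_r$ for all $r$. Its coefficient of $z^{2t}$ is $-k^{-1}\lambda_0^{-2k}\sum_ry_rz_r^{2(k-t)}$, which vanishes for $t\ge k-\ell$ by \eqref{aW}. Thus $(p_{\lambda_0},q)$ is admissible. It solves \eqref{system}; if $A(\lambda_0)=0$, the equation with $r=0$ holds because $p_{\lambda_0}(\lambda_0)=0$ as well. Therefore $f:=(p_{\lambda_0}B+qA)/(z^{2k}-\lambda_0^{2k})$ belongs to $\mc E$, and
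$$f(\xi_n)=c_na_nB(\xi_n)=-a_nA'(\xi_n)\qquad(n\ge1).$$
This is immediate if $\xi_n\ne\lambda_0$, and follows from l'H\^opital's rule and \eqref{limit} if $\xi_n=\lambda_0$. Consequently $a$ is a multiple of the real vector $(f_0(\xi_i)/A'(\xi_i))_{i\le\ell}$. By \eqref{interp} the series in the statement equals $-f/2$, which is non-zero when $a\ne0$.
\end{proof}

\section{Dimension shifts: proof of Corollary \ref{Cor4}}

A dilation reduces the problem to $\delta=1$. The proof of Lemma \ref{exist} does not use that $k$ is an integer. By \S\ref{PW} it applies unchanged in $\mc H(E_\beta)$, with $\mu$, $x^{2k}$ and $\mc X_k$ replaced by $\kappa_\beta|x|^{2\beta+1}\d x$, $|x|^{2(\alpha-\beta)}$ and $\mc H_\alpha$. Hence the extremizers for $\Lambda:=\Lambda(\alpha,\beta;1;1)$ are the non-zero multiples of one even function $f_0$ with $f_0(0)=1$.

Let $F\in\mc H_\alpha(d;1)$. For each unit vector $\theta\in\R^d$, the function $F_\theta(z):=F(z\theta)$ has exponential type at most $1$, and it lies in $\mc H_\alpha$ for almost every $\theta$. In polar coordinates,
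$$\int_{\R^d}|F(\x)|^2\big(|\x|^{2\alpha}-\Lambda|\x|^{2\beta}\big)|\x|^{2-d}\,\d\x=\frac12\int_{\mathbb S^{d-1}}\int_\R|F_\theta(x)|^2\big(|x|^{2\alpha+1}-\Lambda|x|^{2\beta+1}\big)\,\d x\,\d\theta.$$
For almost every $\theta$ the inner integral is non-negative, and it vanishes exactly when $F_\theta=F({\bf 0})f_0$. So the left-hand side is non-negative, and it vanishes exactly when $F(\x)=F({\bf 0})f_0(|\x|)$ on $\R^d$. Finally, $f_0(|\x|)$ is the restriction of the entire function $f_0\big((z_1^2+\ldots+z_d^2)^{1/2}\big)$. This function has the same exponential type as $f_0$ by \cite[Lemma 18]{HV}, and so belongs to $\mc H_\alpha(d;1)$. \qed

\end{document}
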